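\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Singular integrals of two measures]{Boundedness of singular integrals of two measures without separation or growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the pairs of measures $\mu,\nu$ in $\Rn$, without common atoms, for which the maximal operators $T^*_\nu$ of smooth odd $(n-1)$-dimensional kernels map $L^p(\nu)$ to $L^p(\mu)$ for all $p$ in a given open interval. For each single $p\in[1,\infty)$ we characterize the restricted weak type inequality. The criterion consists of the Muckenhoupt condition and a Carleson condition on $\beta$-numbers, and it already follows from the estimate for the Riesz kernel. For measures separated by a Lipschitz graph or a uniformly rectifiable set, the Muckenhoupt condition alone is necessary and sufficient.
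\end{abstract}

\maketitle

\section{Introduction}

Let $0<d<n$ and let $K$ be a real valued $d$-dimensional Calder\'on--Zygmund kernel in $\Rn$. This means that $|K(x,y)|\le C_K|x-y|^{-d}$ and that, for some $0<\eta\le1$,
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le \frac{C_K|x-x'|^\eta}{|x-y|^{d+\eta}}
\]
whenever $|x-x'|\le|x-y|/2$. For a finite signed measure $\tau$ put
\[
T^\e\tau(x)=\int_{|x-y|>\e}K(x,y)\,d\tau(y),\qquad T^*\tau(x)=\sup_{\e>0}|T^\e\tau(x)|.
\]
We write $T^\e_\nu f=T^\e(f\nu)$ and $T^*_\nu f=T^*(f\nu)$. The letters $\mu$ and $\nu$ always denote finite Radon measures in $\Rn$.

For $d=n-1$ and odd convolution kernels, Chousionis and Mattila \cite{CM}, building on David \cite{D}, showed that $T^*_\nu:L^p(\nu)\to L^p(\mu)$ is bounded for $1<p<\infty$ under two hypotheses: both measures give mass at most $Cr^{n-1}$ to balls of radius $r$, and a Lipschitz graph lies between them. Chousionis and Tolsa \cite{CT} kept the growth hypothesis, replaced the graph by any AD-regular boundary on which $T$ is $L^2$ bounded, and added the weak type $(1,1)$ estimate. Neither hypothesis is necessary. In this paper we replace both of them by a condition which is necessary and sufficient. We begin with some definitions.

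\begin{df}
The class $\mathcal K$ consists of the kernels $K(x-y)$, where $K$ is odd and $C^2$ on $\Rn\setminus\{0\}$, and $|\nabla^jK(x)|\le C_K|x|^{1-n-j}$ for $j=0,1,2$. For the vector valued Riesz kernel $x/|x|^n$ we write $\Ri$ instead of $T$.
\end{df}

\begin{df}
Let $1\le p<\infty$. An operator $S$ is of \emph{restricted weak type $p$}, with constant $\kappa$, if
\[
t\,\mu(\{|Sf|>t\})^{1/p}\le\kappa\Big(\int|f|\,d\nu\Big)^{1/p}\quad\text{whenever }|f|\le1,\ t>0.
\]
\end{df}

For $T^*_\nu$ and $p=1$ this is the usual weak type $(1,1)$ inequality, by homogeneity and approximation.

Cubes will be half-open, with sides parallel to the axes, and of arbitrary size and position. The side length of $Q$ is $\ell(Q)$, and $\D(Q)$ is the family of its dyadic subcubes, including $Q$.

\begin{df}
Set $\theta_\mu(Q)=\mu(Q)/\ell(Q)^d$. When $d=n-1$, set also
\begin{gather*}
\beta_\mu(Q)^2=\inf_L\frac1{\ell(Q)^d}\int_Q\Big(\frac{\dist(x,L)}{\ell(Q)}\Big)^2d\mu(x),\\
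w_\mu(Q)=\beta_\mu(Q)^2\,\theta_\mu(Q)\,\mu(Q),
\end{gather*}
where $L$ runs over all hyperplanes.
\end{df}

As usual $1/p+1/p'=1$. When $p=1$ we use the convention $0^0=0$. Here is the main theorem.

\begin{thm}\label{main}
Let $n\ge2$, $d=n-1$ and $1\le p<\infty$, and suppose that $\mu$ and $\nu$ have no common atoms. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Ri^*_\nu$ is of restricted weak type $p$.
\item[(b)] $T^*_\nu$ is of restricted weak type $p$ for every $K\in\mathcal K$.
\item[(c)] There is a constant $A$ such that, for every cube $Q$,
\begin{gather}
\theta_\mu(Q)^{1/p}\,\theta_\nu(Q)^{1/p'}\le A,\label{Ap}\\
\sum_{P\in\D(Q)}w_\mu(P)^{1/p}\,w_\nu(P)^{1/p'}\le A^2\mu(Q)^{1/p}\,\nu(Q)^{1/p'}.\label{Car}
\end{gather}
\end{enumerate}
For $p>1$ they are also equivalent to
\begin{enumerate}
\item[(a$'$)] the truncations $\Ri^\e_\nu$ are of restricted weak type $p$, uniformly in $\e$.
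\end{enumerate}
The best constants in (a), (a$'$) and (c) are comparable.
\end{thm}

Marcinkiewicz interpolation, in the form of Stein and Weiss, gives the strong type statement.

\begin{cor}\label{strong}
Let $\mu$ and $\nu$ have no common atoms and let $I\subset(1,\infty)$ be an open interval. Then $T^*_\nu:L^p(\nu)\to L^p(\mu)$ is bounded for all $K\in\mathcal K$ and all $p\in I$ if and only if (c) holds for all $p\in I$. This happens if and only if, for each $p\in I$, the operators $\Ri^\e_\nu:L^p(\nu)\to L^p(\mu)$ are uniformly bounded.
\end{cor}

Taking $I=(1,\infty)$, we obtain all the pairs for which the conclusion of \cite{CM} holds for the class $\mathcal K$.

For separated measures only \eqref{Ap} is needed, and the kernel may be much more general. A closed set $\Sigma$ is \emph{AD-regular} if $\mathcal H^d(\Sigma\cap B(z,t))\approx t^d$ for $z\in\Sigma$ and $0<t\le\diam\Sigma$. We say that $\Sigma$ \emph{separates} $\mu$ and $\nu$ if it meets every closed segment joining $\spt\mu$ to $\spt\nu$. For a measure $\lambda$ let
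\[
N(\lambda)=\sup_{\e>0}\|T^\e_\lambda\|_{L^2(\lambda)\to L^2(\lambda)}.
\]

\begin{thm}\label{sep}
Let $0<d<n$ and $1\le p<\infty$. Let $\Sigma$ be an AD-regular set which separates $\mu$ and $\nu$, and suppose that $N(\mathcal H^d\lfloor\Sigma)<\infty$. If \eqref{Ap} holds for all cubes, then $T^*_\nu$ is of restricted weak type $p$. Hence, if \eqref{Ap} holds for two exponents $p_0<p_1$, then $T^*_\nu:L^p(\nu)\to L^p(\mu)$ is bounded for $p_0<p<p_1$.
\end{thm}

The growth hypothesis of \cite{CM} and \cite{CT} gives \eqref{Ap} for every $p\ge1$, so Theorem \ref{sep} contains their boundedness theorems for separated measures. By Theorem \ref{main}, condition \eqref{Ap} cannot be weakened.

\begin{rem}
We do not characterize the strong type inequality for one isolated exponent. In fact Theorem \ref{main} is false with strong type in place of restricted weak type, for every $1<p<\infty$, even for measures of linear growth in the plane. This is shown in Section \ref{examples}. There we also give a pair of linear growth to which Corollary \ref{strong} applies with $I=(1,\infty)$, but which no uniformly rectifiable set separates.
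\end{rem}

For $\mu=\nu$, condition (c) is a dyadic form of the criterion of D\k{a}browski and Tolsa \cite{DT} and Girela-Sarri\'on \cite{G}, and our proof depends on their work. Two-weight restricted weak type estimates were derived from \eqref{Ap} by Sawyer \cite{S} when one measure satisfies an $A_\infty$ type condition; see also \cite{SU}. For the classical Riesz transform, the two-weight strong type inequality has recently been characterized by testing conditions, in \cite{LSVW} for $p=2$ and in \cite{LSSW} for general $p$. The paper \cite{LSVW} also discusses fractional Riesz transforms. Those conditions involve the operator itself, while (c) involves only the measures. We do not use these results.

Our method reduces the problem for two measures to problems for one measure. Fix $\delta>0$. For $\xi=(x,y)\in\Rn\times\Rn$ put
\[
r=r_\xi=\delta+|x-y|,\qquad B_\xi=B\big(\tfrac{x+y}2,r\big),
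\]
and let $\omega_\xi$ be normalized Lebesgue measure on $B_\xi$. For a second pair we write $\xi'=(x',y')$ and $r'=r_{\xi'}$.

\begin{df}
A \emph{matching} of $\mu$ and $\nu$ consists of a number $\delta>0$ and a compactly supported measure $\pi$ on $\Rn\times\Rn$ whose first and second marginals are at most $\mu$ and $\nu$, respectively. It is \emph{stable} if
\begin{equation}\label{stable}
\min(r,r')\le8(\delta+|x-y'|)\quad\text{for all }\xi,\xi'\in\spt\pi.
\end{equation}
Its \emph{bridge} is the measure $\lambda=\int\omega_\xi\,d\pi(\xi)$ on $\Rn$.
\end{df}

A bridge has compact support and bounded density. The notion of stability is borrowed from Gale and Shapley \cite{GS}, and for measures from Hoffman, Holroyd and Peres \cite{HHP}.

\begin{thm}\label{red}
Let $0<d<n$ and $1\le p<\infty$, and assume \eqref{Ap} for all cubes. Then $T^*_\nu$ is of restricted weak type $p$ if and only if there is a constant $C$ such that
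\begin{equation}\label{bridge}
N(\lambda)\le Cs^{1/p'}
\end{equation}
for every $s>0$ and every bridge $\lambda$ of a stable matching of $\mu$ and $s\nu$.
\end{thm}

We shall use two known theorems about a single measure. The first is due to Nazarov, Treil and Volberg. Part (i) is a form of the $T1$ theorem of \cite{NTV2}: its hypothesis gives weak boundedness, and places $T1$ and $\widetilde T1$ in $BMO$ with enlarged cubes. For part (ii) see \cite{NTV1} or \cite[Chapter 2]{T}. Here $\widetilde T$ is the operator with kernel $K(y,x)$.

\begin{thm}\label{ntv}
Let $\lambda$ be a Radon measure with $\lambda(B(z,t))\le\Theta t^d$ for all $z$ and $t$.
\begin{enumerate}
\item[(i)] If $\lambda$ has compact support and bounded density, and
\[
\int_Q\big(|T^\e_\lambda\chi_Q|+|\widetilde T^\e_\lambda\chi_Q|\big)\,d\lambda\le M\lambda(5Q)
\]
for all $Q$ and $\e$, then $N(\lambda)\lesssim M+\Theta$.
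\item[(ii)] $\lambda(\{T^*\tau>t\})\lesssim(N(\lambda)+\Theta)\|\tau\|/t$ for all finite measures $\tau$ and all $t>0$.
\end{enumerate}
\end{thm}

For the second, let $d=n-1$, define $\theta_\lambda(x,t)$ and $\beta_\lambda(x,t)$ as above with $B(x,t)$ and $t$ in place of $Q$ and $\ell(Q)$, and put
\[
W(\lambda)=\int\!\!\int_0^\infty\beta_\lambda(x,t)^2\theta_\lambda(x,t)\,\frac{dt}t\,d\lambda(x).
\]

\begin{thm}\label{dtg}
Let $\lambda$ have compact support and bounded density, and let $\lambda(B(z,t))\le\Theta t^{n-1}$ for all $z$ and $t$.
\begin{enumerate}
\item[(i)] \cite[Main Lemma]{G} For $K\in\mathcal K$ and $\e>0$,
\[
\|T^\e\lambda\|_{L^2(\lambda)}^2\lesssim W(\lambda)+\Theta^2\|\lambda\|.
\]
\item[(ii)] \cite[Theorem 1.1]{DT} $W(\lambda)\lesssim\|\Ri\lambda\|_{L^2(\lambda)}^2+\Theta^2\|\lambda\|$.
\end{enumerate}
\end{thm}

Balls are closed and $\|\tau\|$ is the total variation of $\tau$. The constants implied by $\lesssim$ may depend on $n,d,p,C_K,\eta$, and in Theorem \ref{sep} on $\Sigma$ and $N(\mathcal H^d\lfloor\Sigma)$. They never depend on $s$, $\delta$ or $\e$.

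\section{Stable matchings}

We construct stable matchings greedily, from small scales to large ones.

\begin{lm}\label{greedy}
Let $\mu$ and $\nu$ be supported in a compact set $S$, and let $\delta>0$. There are a stable matching $\pi$ of $\mu$ and $\nu$, measures $\pi^0\le\pi^1\le\dots\le\pi$, and nonincreasing sequences of Borel functions $u_k,v_k:S\to[0,1]$, $k\ge0$, such that
\begin{enumerate}
\item[(i)] the marginals of $\pi^k$ are $(1-u_k)\mu$ and $(1-v_k)\nu$, and $r\le2^{k+2}\delta$ on $\spt\pi^k$;
\item[(ii)] $u_k(x)v_k(y)=0$ whenever $|x-y|\le2^k\delta$.
\end{enumerate}
\end{lm}

\begin{proof}
Start with $u=v=1$ and the zero matching. At stage $k=0,1,\dots$, split $S$ into finitely many Borel sets of diameter at most $2^k\delta$. Go through the ordered pairs $(E,F)$ of these sets with $\dist(E,F)\le2^k\delta$, one at a time. Let $a=\int_Eu\,d\mu$ and $b=\int_Fv\,d\nu$. If $a\le b$, add $b^{-1}(u\mu\lfloor E)\times(v\nu\lfloor F)$ to the matching, and replace $u$ by $0$ on $E$ and $v$ by $(1-a/b)v$ on $F$. When $b=0$, only replace $u$ by $0$ on $E$. If $a>b$, proceed symmetrically.

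Let $\pi^k,u_k,v_k$ be the outcome of stage $k$. Then (i) and (ii) hold. Nothing is added after the first stage with $2^k\delta\ge\diam S$, and we let $\pi$ be the final measure.

Consider pairs $\xi,\xi'$ added at two stages, the earlier of which is $k$. Then $\min(r,r')\le2^{k+2}\delta$, which gives \eqref{stable} if $k=0$. If $k\ge1$, then $u_{k-1}(x)>0$ and $v_{k-1}(y')>0$ for almost all such pairs, so $|x-y'|>2^{k-1}\delta$ by (ii). Thus \eqref{stable} holds almost everywhere, and by continuity on the support.
\end{proof}

From now on, when \eqref{Ap} holds and $\pi$ is a matching of $\mu$ and $s\nu$, we write
\[
\Theta=As^{1/p'}.
\]
Note that $\min(\theta_\mu(Q),s\theta_\nu(Q))\le\Theta$ for every cube $Q$.

\begin{lm}\label{basic}
For $z\in\Rn$ and $t,a>0$,
\begin{gather}
\pi(\{\xi:r+|x-z|\le t\})\lesssim\Theta t^d,\label{F1}\\
\int\frac{t^a\,d\pi(\xi)}{(t+r+|x-z|)^{d+a}}\le C(a)\,\Theta,\label{F2}
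\end{gather}
and the same holds with $y$ in place of $x$. The bridge satisfies $\lambda(B(z,t))\lesssim\Theta t^d$.
\end{lm}

\begin{proof}
If $r+|x-z|\le t$, then both $x$ and $y$ lie in $B=B(z,t)$. So the left side of \eqref{F1} is at most $\min(\mu(B),s\nu(B))\lesssim\Theta t^d$. Summing over dyadic values of $t$ gives \eqref{F2}. Finally, $\omega_\xi(B)\lesssim t^n(t+r+|x-z|)^{-n}$, and we apply \eqref{F2} with $a=n-d$.
\end{proof}

The next estimate lets us pass between pairs and their balls.

\begin{lm}\label{move}
Let $0<\e\le\rho$ and $C_0\ge1$. Let $\alpha,\alpha'$ be signed measures of total variation at most $1$, supported in $B(x,C_0\rho)$ and $B(y,C_0\rho)$, respectively. Assume that $\e\ge\rho/C_0$, or that one of $|\alpha|,|\alpha'|$ has density at most $C_0\rho^{-n}$. Let $\chi\in\{0,1\}$, with $\chi=0$ if $|x-y|<\rho/C_0$ and $\chi=1$ if $|x-y|>C_0\rho$. Then, with a constant depending also on $C_0$,
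\[
\Big|\int T^\e\alpha'\,d\alpha-\chi K(x,y)\,\alpha(\Rn)\,\alpha'(\Rn)\Big|\lesssim\frac{\rho^\eta}{(\rho+|x-y|)^{d+\eta}}.
\]
\end{lm}

\begin{proof}
If $|x-y|>10C_0\rho$, then $\chi=1$, the truncation has no effect, and we use the smoothness of $K$. Otherwise each of the two terms is $\lesssim\rho^{-d}$, by the size estimate for $K$ and because $d<n$.
\end{proof}

\section{$L^p(\nu)\to L^p(\mu)$ boundedness}

In this section we prove Theorem \ref{sep} and the sufficiency in Theorem \ref{red}. Both come from the following proposition.

\begin{prop}\label{upper}
Assume \eqref{Ap} and let $\kappa\ge A$. Suppose that
\begin{equation}\label{W}
\pi\big(\{\xi:B_\xi\subset\{T^*\tau>t\}\}\big)\le\kappa s^{1/p'}\|\tau\|/t
\end{equation}
for all $s,t>0$, all stable matchings $\pi$ of $\mu$ and $s\nu$, and all finite measures $\tau$. Then $T^*_\nu$ is of restricted weak type $p$ with constant $\lesssim\kappa$.
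\end{prop}

\begin{proof}
It is enough to show that if $\mu$ and $\nu$ are nonzero and compactly supported, and $\delta>0$, then
\begin{equation}\label{goal}
\sup_{\e\ge\delta}|T^\e\nu(x)|\lesssim\kappa\,(\|\nu\|/\|\mu\|)^{1/p}
\end{equation}
on a set of positive $\mu$ measure. Indeed, the hypotheses pass to smaller measures. So we may apply \eqref{goal} to $f\nu$ and $\mu\lfloor G$, where $0\le f\le1$ has compact support and $G$ is any compact subset of $\{\sup_{\e\ge\delta}|T^\e_\nu f|>t\}$. This gives $t\mu(G)^{1/p}\lesssim\kappa\|f\|_{L^1(\nu)}^{1/p}$. We then remove the support restriction, let $\delta\to0$, and split a general $f$ into its positive and negative parts.

For $j\in\mathbb Z$ apply Lemma \ref{greedy} to $\mu$ and $2^j\nu$. We get matchings $\pi_j$, bridges $\lambda_j$ and functions $u_{j,k}$, with
\[
\|\lambda_j\|=\|\pi_j\|\le\min(\|\mu\|,2^j\|\nu\|).
\]
For $x\in\spt\mu$ define
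\[
R_j(x)=\sup\{2^k\delta:u_{j,k}(x)>1/2\}\in(0,\infty],
\]
with $R_j(x)=\delta/2$ if there is no such $k$. These radii have two properties.

\smallskip
(A) For every Borel set $E\subset\{R_j<\infty\}$,
\[
\mu(E)\le2\pi_j(\{\xi:x\in E,\ r\le8R_j(x)\}).
\]
This follows from Lemma \ref{greedy}(i), since $u_{j,k}(x)\le1/2$ when $2^k\delta=2R_j(x)$.

\smallskip
(B) On the annulus $\{y:\delta<|x-y|\le R_j(x)\}$ the second marginal of $\pi_j$ equals $2^j\nu$, and $r'\le8|x-y'|$ for $\pi_j$ almost all $\xi'$ with $y'$ in this annulus. Indeed, if $2^k\delta\le R_j(x)$, then $u_{j,k}(x)>0$. By Lemma \ref{greedy}(ii), all the mass of $2^j\nu$ in $B(x,2^k\delta)$ has then been matched by stage $k$, and hence with $r'\le2^{k+2}\delta$.

\smallskip
Let $U_j(x)$ be the supremum of
\[
\Big|\int_{a<|x-y|\le b}K(x,y)\,d\nu(y)\Big|
\]
over all $a,b$ with $\max(\delta,R_{j+1}(x))\le a<b\le R_j(x)$, and let $U_j(x)=0$ if there are none. We claim that
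\begin{equation}\label{Uj}
\mu(\{U_j>t\})\lesssim\kappa2^{-j/p}\|\mu\|/t.
\end{equation}
By (B), $2^j$ times the integral above equals $\Psi_a(x)-\Psi_b(x)$, where $\Psi_\infty=0$ and
\[
\Psi_a(x)=\int_{\{|x-y'|>a,\ r'\le8|x-y'|\}}K(x,y')\,d\pi_j(\xi').
\]
Let $\xi=(x,y)$ satisfy $r\le8R_{j+1}(x)$, let $a\ge R_{j+1}(x)$, and let $z\in B_\xi$. Then $|z-x|\le12a$. Apply Lemma \ref{move} with $\e=a$, $\rho=a+r'$, $\alpha$ the unit mass at $z$, and $\alpha'=\omega_{\xi'}$. Together with \eqref{F2} it gives
\[
|\Psi_a(x)-T^a\lambda_j(z)|\lesssim\int\frac{a^\eta+r'^\eta}{(a+r'+|x-y'|)^{d+\eta}}\,d\pi_j(\xi')\lesssim A2^{j/p'}+M_j(\xi),
\]
where
\[
M_j(\xi)=\int\frac{r'^\eta\,d\pi_j(\xi')}{(r+r'+|x-y'|)^{d+\eta}}.
\]
Consequently, for such $\xi$,
\[
2^jU_j(x)\lesssim V_j(\xi):=\inf_{B_\xi}T^*\lambda_j+A2^{j/p'}+M_j(\xi).
\]
By Fubini's theorem and \eqref{F2} for $\pi_{j+1}$, we have $\int M_j\,d\pi_{j+1}\lesssim A2^{j/p'}\|\pi_j\|$. So \eqref{W} and Chebyshev's inequality give
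\[
\pi_{j+1}(\{V_j>t\})\lesssim\kappa2^{j/p'}\|\mu\|/t.
\]
Since $U_j=0$ where $R_{j+1}=\infty$, property (A) for the index $j+1$ now yields \eqref{Uj}.

Choose $j_0$ with $\|\mu\|/16<2^{j_0}\|\nu\|\le\|\mu\|/8$. By (A),
\[
\mu(\{R_{j_0}<\infty\})\le2\|\pi_{j_0}\|\le\|\mu\|/4.
\]
Let $R_{j_0}(x)=\infty$ and $\e\ge\delta$. The radii $b_j=\max(\e,\min_{j_0\le i\le j}R_i(x))$, $j\ge j_0$, are nonincreasing and start from $\infty$. If $b_{j+1}<b_j$, then $R_{j+1}(x)\le b_{j+1}<b_j\le R_j(x)$. The remaining annulus $\{\e<|x-y|\le\inf_jb_j\}$ is $\nu$-null, because by (B) its measure is at most $2^{-j}\|\mu\|$ for every $j\ge j_0$. Therefore
\[
|T^\e\nu(x)|\le\sum_{j\ge j_0}U_j(x).
\]
Apply \eqref{Uj} with $t=t_j=C_1\kappa2^{-j_0/p}2^{-(j-j_0)/(2p)}$. If $C_1$ is large, the sets $\{U_j>t_j\}$, $j\ge j_0$, have total measure at most $\|\mu\|/4$. So on a set of measure at least $\|\mu\|/2$ the left side of \eqref{goal} is at most $\sum_jt_j\lesssim\kappa2^{-j_0/p}$. This proves \eqref{goal}.
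\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{red}]
For every Borel set $\Omega$ we have $\pi(\{\xi:B_\xi\subset\Omega\})\le\lambda(\Omega)$. Hence \eqref{bridge}, Lemma \ref{basic} and Theorem \ref{ntv}(ii) give \eqref{W} with $\kappa\lesssim C+A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
We verify \eqref{W}. Let $\sigma=\mathcal H^d\lfloor\Sigma$ and $\Omega=\{T^*\tau>t\}$. For $\xi\in\spt\pi$ the segment $[x,y]$ meets $\Sigma$, so $B_\xi$ contains a ball of radius $r/2$ centered on $\Sigma$.

Consider first the balls $B_\xi\subset\Omega$ with $r\le\diam\Sigma$. By the $5r$-covering theorem there are disjoint balls $B_i$ among them, of radii $r_i$, such that each ball of the family lies in some $5B_i$. By \eqref{F1} and Theorem \ref{ntv}(ii) for $\sigma$, the corresponding pairs have $\pi$ measure
\[
\lesssim\Theta\sum_ir_i^d\lesssim\Theta\sum_i\sigma(B_i)\le\Theta\,\sigma(\Omega)\lesssim\Theta\|\tau\|/t.
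\]
If $B_\xi\subset\Omega$ and $r>\diam\Sigma$, then $t<\int T^*\tau\,d\omega_\xi\lesssim\|\tau\|r^{-d}$, and $|x-z_0|\le2r$ for a fixed point $z_0\in\Sigma$. By \eqref{F1} these pairs also have measure $\lesssim\Theta\|\tau\|/t$. Proposition \ref{upper} and interpolation finish the proof.
\end{proof}

\section{$L^2$ boundedness on bridges}

We now prove the necessity in Theorem \ref{red}. We assume \eqref{Ap} throughout this section. Let $\pi$ be a matching of $\mu$ and $s\nu$, with bridge $\lambda$. For a cube $Q$, let $\pi_Q$ be the restriction of $\pi$ to the pairs with $r\le\ell(Q)$ and $B_\xi\cap Q\ne\emptyset$, and let $\lambda_Q$ be its bridge.

\begin{lm}\label{local}
If for all $Q$ and $\e$
\[
\int_Q\big(|T^\e(\lambda_Q\lfloor Q)|+|\widetilde T^\e(\lambda_Q\lfloor Q)|\big)\,d\lambda_Q\le M\|\pi_Q\|,
\]
then $N(\lambda)\lesssim M+\Theta$.
\end{lm}

\begin{proof}
Clearly $\|\pi_Q\|\le\lambda(5Q)$. By \eqref{F2} with $a=n-d$, the density of $\lambda-\lambda_Q$ on $Q$ is $\lesssim\Theta\ell(Q)^{d-n}$. Hence
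\[
\int_Q|z-z'|^{-d}\,d(\lambda-\lambda_Q)(z')\lesssim\Theta\quad\text{for all }z.
\]
So replacing $\lambda_Q$ by $\lambda$ in the hypothesis changes its left side by at most $C\Theta\lambda(Q)$, and Theorem \ref{ntv}(i) applies.
\end{proof}

\begin{prop}\label{lower}
Suppose that $p>1$ and that the operators $T^\e_\nu$, $\e>0$, are of restricted weak type $p$ with constant $\kappa$. Or suppose that $p=1$ and that $T^*_\nu$ is of weak type $(1,1)$ with constant $\kappa$. If $\pi$ is stable, then
\[
N(\lambda)\lesssim\kappa_s:=(\kappa+A)s^{1/p'}.
\]
\end{prop}

\begin{proof}
Fix $Q$, $\e$ and functions $|f|,|g|\le1$. In view of Lemma \ref{local}, our task is to estimate
\[
J=\int g\,T^\e(f\lambda_Q)\,d\lambda_Q
\]
in terms of $m=\|\pi_Q\|$. Let $\mu_0\le\mu$ and $\nu_0\le s\nu$ be the marginals of $\pi_Q$. Both have mass $m$. Put
\[
h=\delta+\e,\qquad a_\xi=\max(h,r/16),\qquad\bar f(\xi)=\int f\,d\omega_\xi,
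\]
and define $\bar g$ likewise. For a bounded function $F$ of pairs let
\[
\Phi F(\xi)=\int_{|x-y'|>\max(a_\xi,a_{\xi'})}K(x,y')F(\xi')\,d\pi_Q(\xi').
\]
Apply Lemma \ref{move} with $\rho=\e+r+r'$, $\alpha=g\omega_\xi$ and $\alpha'=f\omega_{\xi'}$. In the error term use $\rho^\eta\le(\e+r)^\eta+r'^\eta$. Integrating the first part in $\xi'$ and the second in $\xi$, we get from \eqref{F2}
\begin{equation}\label{compare}
\int\Big|\int g\,T^\e(f\lambda_Q)\,d\omega_\xi-\bar g(\xi)\,\Phi\bar f(\xi)\Big|\,d\pi_Q(\xi)\lesssim\Theta m.
\end{equation}

\emph{The case $p>1$.} The hypothesis implies that
\begin{equation}\label{bil}
\Big|\int T^h\phi\,d\psi\Big|\lesssim\kappa_s\|\phi\|^{1/p}\|\psi\|^{1/p'}\quad\text{whenever }|\phi|\le\nu_0,\ |\psi|\le\mu_0.
\end{equation}
Let $\phi$ be the second marginal of $\bar f\pi_Q$ and $\psi$ the first marginal of $\bar g\pi_Q$. By stability, $|x-y'|>h$ implies $|x-y'|>\min(r,r')/16$. Thus the conditions $|x-y'|>h$ and $|x-y'|>\min(a_\xi,a_{\xi'})$ are equivalent, and inclusion--exclusion gives
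\begin{equation}\label{three}
\begin{split}
\int\bar g\,\Phi\bar f\,d\pi_Q={}&\int\bar g(\xi)\,T^{a_\xi}\phi(x)\,d\pi_Q(\xi)\\
&+\int\bar f(\xi')\,\widetilde T^{a_{\xi'}}\psi(y')\,d\pi_Q(\xi')-\int T^h\phi\,d\psi.
\end{split}
\end{equation}
The last term is $\lesssim\kappa_sm$ by \eqref{bil}. The first two terms are interchanged when we swap $(\mu_0,p,T)$ with $(\nu_0,p',\widetilde T)$, and this swap preserves \eqref{stable}, \eqref{bil} and \eqref{Ap}. So we treat only the first, by a variant of the proof of Cotlar's inequality in \cite{NTV1}.

Let $G=T^h\phi$, let $\mathcal M$ be the centered maximal operator with respect to $\mu_0$, and let
\[
H(x)=\sup_{t>0}\Big(\frac{\nu_0(B(x,t))}{\mu_0(B(x,t))}\Big)^{1/p},\qquad x\in\spt\mu_0.
\]
By \eqref{Ap},
\begin{equation}\label{H}
\nu_0(B(x,t))\lesssim\kappa_sH(x)\,t^d\quad\text{for all }t>0.
\end{equation}
We claim that for $\xi\in\spt\pi_Q$
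\begin{equation}\label{cotlar}
|T^{a_\xi}\phi(x)|\lesssim|G(x)|+\mathcal MG(x)+\kappa_s(1+H(x)).
\end{equation}
This is trivial if $a_\xi=h$, so assume $a_\xi=r/16>h$. Let $h\le t\le a_\xi$, and let $\xi'\in\spt\pi_Q$ satisfy $|x-y'|\le t$. Stability gives $\min(r,r')<16t\le r$. So $r'<16t$, and therefore $|x-x'|\le17t$. It follows that
\begin{equation}\label{dom}
\nu_0(B(x,t))\le\mu_0(B(x,17t))\quad\text{for }h\le t\le a_\xi.
\end{equation}
Put $t_l=34^{-l}a_\xi$ and $B_l=B(x,t_l)$. Let $i\ge0$ be the first index for which $t_{i+1}<h$ or $\nu_0(B_i)\le2\cdot34^d\nu_0(B_{i+1})$. For $l\le i$, \eqref{H} gives $\nu_0(B_l)t_l^{-d}\lesssim2^{-l}\kappa_sH(x)$. Hence
\[
|T^{a_\xi}\phi(x)-T^{t_i}\phi(x)|\lesssim\kappa_sH(x).
\]
If $t_{i+1}<h$, then also $|T^{t_i}\phi(x)-G(x)|\lesssim\kappa_sH(x)$, and \eqref{cotlar} follows. Otherwise let $B=B(x,t_i/2)=B(x,17t_{i+1})$. By \eqref{dom}, $\nu_0(B_i)\lesssim\nu_0(B_{i+1})\le\mu_0(B)$. The smoothness of $K$ and \eqref{H} give, for $z\in B$,
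\[
|T^{t_i}\phi(x)|\le|G(z)|+|T^h(\phi\lfloor B_i)(z)|+C\kappa_sH(x).
\]
Average over $B$ with respect to $\mu_0$. By \eqref{bil} the middle term contributes $\lesssim\kappa_s(\nu_0(B_i)/\mu_0(B))^{1/p}\lesssim\kappa_s$. This proves \eqref{cotlar}.

By \eqref{bil}, $\|G\|_{L^{p,\infty}(\mu_0)}\lesssim\kappa_sm^{1/p}$. By Besicovitch's covering theorem and interpolation, $\|H\|_{L^{p,\infty}(\mu_0)}\lesssim m^{1/p}$ and $\mathcal M$ is bounded on $L^{p,\infty}(\mu_0)$; see \cite[Chapter 2]{M}. Since $p>1$, the right side of \eqref{cotlar} has $\mu_0$ integral $\lesssim\kappa_sm$. From \eqref{compare} and \eqref{three} we get $|J|\lesssim\kappa_sm$, as required.

\smallskip
\emph{The case $p=1$.} Now $\Theta=A$, and $\mu(B(y,t))\lesssim At^d$ for $y\in\spt\nu$. Duality is not available, so we use random sampling. Split $\spt\pi_Q$, up to a null set, into finitely many Borel sets $E_i$ of positive measure and of diameter at most $\delta/10$. Choose $\xi_i=(x_i,y_i)\in E_i$ and put $r_i=r_{\xi_i}$. By \eqref{F1}, $\pi_Q(E_i)\le C_2Ar_i^d$.

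Fix $t\ge C_2A$. Let $X_i$ be independent random variables with values in $\{0,1\}$ and means $q_i=\pi_Q(E_i)/(tr_i^d)$. Put
\[
F=\sum_iX_iq_i^{-1}\chi_{E_i}\bar f,\qquad Z=\bigcup_{X_i=1}B(y_i,r_i),
\]
and let $\phi$ be the second marginal of $F\pi_Q$. It has bounded density with respect to $\nu$, and
\[
\mathbb E\|\phi\|\le m,\qquad\mathbb E\mu(Z)\lesssim A\sum_iq_ir_i^d=Am/t.
\]
If $x\notin Z$, then $|x-y'|>r'/16$ wherever $F(\xi')\ne0$, so $\Phi F(\xi)=T^{a_\xi}\phi(x)$. The weak type hypothesis therefore gives
\[
\mathbb E\,\pi_Q(\{|\Phi F|>t\})\lesssim(\kappa+A)m/t.
\]
Also $\mathbb E\Phi F=\Phi\bar f$. By independence and the Cauchy--Schwarz inequality on each $E_i$,
\[
\mathbb E|\Phi F(\xi)-\Phi\bar f(\xi)|^2\lesssim t\int\frac{r'^d\,d\pi_Q(\xi')}{(r+r'+|x-y'|)^{2d}}.
\]
By \eqref{F2}, the $\pi_Q$ integral of the right side is $\lesssim tAm$. Chebyshev's inequality now shows that the nonrandom set $Y=\{|\Phi\bar f|>2t\}$ satisfies
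\[
\pi_Q(Y)\lesssim(\kappa+A)m/t.
\]

Write $J=\int\big(\int gT^\e(f\lambda_Q)\,d\omega_\xi\big)\,d\pi_Q(\xi)$. The part over $Y$ is at most $N(\lambda)(m\,\pi_Q(Y))^{1/2}$ in absolute value, because the bridges of $\pi_Q$ and $\pi_Q\lfloor Y$ are at most $\lambda$. The remaining part is $\lesssim(t+A)m$ by \eqref{compare}. So Lemma \ref{local} gives
\[
N(\lambda)\lesssim t+A+N(\lambda)\big((\kappa+A)/t\big)^{1/2}.
\]
As $\lambda$ has bounded density and compact support, $N(\lambda)$ is finite. We finish by taking $t$ to be a large multiple of $\kappa+A$.
\end{proof}

This completes the proof of Theorem \ref{red}.

\section{The geometric condition}

In this section $d=n-1$, and we prove Theorem \ref{main}. Observe that $w_{s\nu}=s^3w_\nu$ and $\beta_\nu(P)^2\lesssim\theta_\nu(P)$.

We shall use two standard ways of discretizing $W$. First, for each fixed $C\ge1$, comparing $CP$ with balls centered at its points gives
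\begin{equation}\label{disc1}
\sum_{P\in\D(Q)}w_\lambda(CP)\lesssim W(\lambda).
\end{equation}
Second, consider the $3^n$ dyadic lattices obtained by shifts of one third. Every ball $B(x,t)$ lies in $\frac12P$ for a cube $P$ from one of them with $12t<\ell(P)\le24t$. Hence, summing over all the cubes of these lattices,
\begin{equation}\label{disc2}
W(\lambda)\lesssim\sum_Pw_\lambda(\tfrac12P).
\end{equation}

\begin{lm}\label{Wbound}
Assume (c). If $\lambda$ is the bridge of a matching $\pi$ of $\mu$ and $s\nu$, then $W(\lambda)\lesssim\Theta^2\|\pi\|$.
\end{lm}

\begin{proof}
Let $\mu_0,\nu_0$ be the marginals of $\pi$ and fix one of the lattices. For a cube $P$ of side $\ell$ put
\begin{gather*}
\beta(P)=\min(\beta_{\mu_0}(P),\beta_{\nu_0}(P)),\qquad\theta(P)=\min(\theta_{\mu_0}(P),\theta_{\nu_0}(P)),\\
e(P)=\ell^{-d}\int\min(1,r/\ell)^2\,\omega_\xi(\tfrac12P)\,d\pi(\xi).
\end{gather*}
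In computing $\beta_{\mu_0}(P)$ and $\beta_{\nu_0}(P)$ we may restrict to hyperplanes $L$ meeting $\overline P$. If $r\le\ell/10$ and $B_\xi$ meets $\frac12P$, then $x,y\in P$, and on $B_\xi$
\[
\dist(\cdot,L)\le\min(\dist(x,L),\dist(y,L))+2r.
\]
The pairs with $r>\ell/10$ give $\frac12P$ mass $\lesssim\ell^de(P)$. Thus
\[
\beta_\lambda(\tfrac12P)^2\lesssim\beta(P)^2+e(P),\qquad\theta_\lambda(\tfrac12P)\lesssim\theta(P)+e(P).
\]
Since $\beta(P)^2\lesssim\Theta$ and $e(P)\lesssim\theta_\lambda(\frac12P)\lesssim\Theta$, we obtain
\begin{equation}\label{split}
w_\lambda(\tfrac12P)\lesssim\beta(P)^2\theta(P)^2\ell^d+\Theta\,e(P)\lambda(P).
\end{equation}

For fixed $\xi$ and $\ell$, the sum of $\min(1,r/\ell)^2\omega_\xi(\frac12P)\theta_\lambda(P)$ over the cubes of side $\ell$ is $\lesssim\Theta(r/\ell)^2$ if $\ell\ge r$. If $\ell<r$ it is
\[
\lesssim(\ell/r)^n\ell^{-d}\lambda(CB_\xi)\lesssim\Theta\,\ell/r.
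\]
Summing in $\ell$ and integrating in $\xi$ gives $\sum_Pe(P)\lambda(P)\lesssim\Theta\|\pi\|$.

For the first term in \eqref{split} we use the argument of the Carleson embedding theorem. Consider only cubes with $\theta(P)>0$, and put
\begin{gather*}
h(P)=\mu(P)^{1/p}(s\nu(P))^{1/p'},\qquad c(P)=w_\mu(P)^{1/p}w_{s\nu}(P)^{1/p'},\\
\varphi(P)=\min(\mu_0(P),\nu_0(P))/h(P)\le1.
\end{gather*}
Then $\beta(P)^2\theta(P)^2\ell^d\le\varphi(P)^2c(P)$, and \eqref{Car} says that $\sum_{P\in\D(Q)}c(P)\le\Theta^2h(Q)$. Given a finite family of cubes with $\varphi>t$, let $P_i$ be the maximal ones. The sum of $c(P)$ over the family is at most
\[
\Theta^2\sum_ih(P_i)\le\Theta^2\sum_i\mu_0(P_i)/t\le\Theta^2\|\pi\|/t.
\]
Integrating against $2t\,dt$ over $(0,1)$ gives $\sum_P\varphi(P)^2c(P)\le2\Theta^2\|\pi\|$. Now use \eqref{disc2}.
\end{proof}

The converse direction needs two more lemmas.

\begin{lm}\label{Apnec}
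Let $1\le p<\infty$, and suppose that $\mu$ and $\nu$ have no common atoms. If all $\Ri^\e_\nu$ are of restricted weak type $p$ with constant $\kappa$, then \eqref{Ap} holds with $A\lesssim\kappa$.
\end{lm}

\begin{proof}
The diagonal is $\mu\times\nu$-null. Its complement in $Q\times Q$ is the union of the products $P\times P'$, where $P,P'\in\D(Q)$ have the same side $\ell$ and disjoint closures, while the closures of their parents meet. Each cube occurs in boundedly many such products.

On $P\times P'$ some component of the Riesz kernel has constant sign and size $\gtrsim\ell^{-d}$. Testing with $f=\chi_{P'}$ and $\e<\ell$ gives
\[
\mu(P)\nu(P')\lesssim\kappa\,\ell^d\mu(P)^{1/p'}\nu(P')^{1/p}.
\]
Sum over each generation by H\"older's inequality, and then over the generations. The result is $\mu(Q)\nu(Q)\lesssim\kappa\,\ell(Q)^d\mu(Q)^{1/p'}\nu(Q)^{1/p}$, which is \eqref{Ap}.
\end{proof}

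\begin{lm}\label{betas}
For any $\mu$, $\nu$ and $Q$ there are numbers $E(P)\ge0$ with
\[
\sum_{P\in\D(Q)}E(P)\lesssim\min(\mu(Q),\nu(Q))
\]
such that $\beta_\mu(P)^2\le4\beta_\nu(P)^2+\ell(P)^{-d}E(P)$ for every $P\in\D(Q)$ with $\mu(P)\le\nu(P)$.
\end{lm}

\begin{proof}
Let $m(P)=\min(\mu(P),\nu(P))$, and let $b(P)$ be $m(P)$ minus the sum of $m$ over the children of $P$. Then $b\ge0$ and $\sum_{P\in\D(Q)}b(P)\le m(Q)$.

Suppose that $\mu(P)=m(P)$. Let $u=\dist(\cdot,L)$ and $t>0$, and let $\mathcal S$ be the first generation in $\D(P)$ whose cubes have diameter at most $t/2$. By telescoping,
\[
\sum_{S\in\mathcal S}(\mu(S)-m(S))=\sum_{P'\in\D(P),\ \diam P'>t/2}b(P')=:b_t.
\]
A cube of $\mathcal S$ which meets $\{u>t\}$ is contained in $\{u>t/2\}$. Hence
\[
\mu(P\cap\{u>t\})\le\nu(P\cap\{u>t/2\})+b_t.
\]
Integrating against $2t\,dt$ gives the asserted inequality with
\[
E(P)=4n\sum_{P'\in\D(P)}\big(\ell(P')/\ell(P)\big)^2\,b(P').
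\]
The bound for $\sum_PE(P)$ follows by changing the order of summation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Trivially (b) implies (a), and (a) implies (a$'$).

Assume (c), and let $K\in\mathcal K$. Let $\pi$ be a matching of $\mu$ and $s\nu$ with bridge $\lambda$. Lemma \ref{Wbound}, applied to $\pi_Q$, gives
\[
W(\lambda_Q\lfloor Q)\le W(\lambda_Q)\lesssim\Theta^2\|\pi_Q\|.
\]
By Theorem \ref{dtg}(i), the Cauchy--Schwarz inequality and $\widetilde T=-T$, the hypothesis of Lemma \ref{local} holds with $M\lesssim\Theta$. So $N(\lambda)\lesssim As^{1/p'}$, and Theorem \ref{red} gives (b) with constant $\lesssim A$.

Now assume (a), or (a$'$) if $p>1$, with constant $\kappa$. Lemma \ref{Apnec} gives \eqref{Ap} with $A\lesssim\kappa$. By Proposition \ref{lower}, applied to each component of $\Ri$, and by Theorem \ref{dtg}(ii),
\begin{equation}\label{Wl}
W(\lambda)\lesssim\kappa^2s^{2/p'}\|\lambda\|
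\end{equation}
for every bridge of a stable matching of $\mu$ and $s\nu$.

Fix $Q$, $s$ and a finite family $\mathcal F\subset\D(Q)$. Apply Lemma \ref{greedy} to $\mu\lfloor Q$ and $s\nu\lfloor Q$, with $S=\overline Q$ and with $\delta$ the smallest side length in $\mathcal F$. For $P\in\mathcal F$ let $k$ be the least integer with $2^k\delta\ge\diam P$. By Lemma \ref{greedy}(ii), either $u_k$ or $v_k$ vanishes on all of $P$.

Suppose that $u_k$ does. Then $\mu\lfloor P$ is the first marginal of $\pi^k\lfloor\{x\in P\}$, and for these pairs $B_\xi\subset CP$. As $x\in B_\xi$, every hyperplane $L$ satisfies
\[
\dist(x,L)^2\lesssim\int\dist(z,L)^2\,d\omega_\xi(z).
\]
Thus $\theta_\mu(P)\lesssim\theta_\lambda(CP)$ and $\beta_\mu(P)\lesssim\beta_\lambda(CP)$, so that $w_\mu(P)\lesssim w_\lambda(CP)$. If instead $v_k$ vanishes on $P$, the same holds for $s\nu$. Since $\mathcal F$ was arbitrary, \eqref{disc1} and \eqref{Wl} give
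\begin{equation}\label{minw}
\sum_{P\in\D(Q)}\min(w_\mu(P),w_{s\nu}(P))\lesssim\kappa^2s^{2/p'}\min(\mu(Q),s\nu(Q)).
\end{equation}
If $p=1$, we get \eqref{Car} by letting $s\to\infty$.

Let $p>1$. For $s=2^j$, $j\in\mathbb Z$, put
\[
\mathcal F_s=\{P\in\D(Q):s\nu(P)/2<\mu(P)\le s\nu(P)\}.
\]
On $\mathcal F_s$ we have $\theta_\mu\approx\theta_{s\nu}\lesssim\kappa s^{1/p'}$. Apply Lemma \ref{betas} to the pairs $(\mu,s\nu)$ and $(s\nu,2\mu)$, and let $E(P)$ be the sum of the two error terms. For $P\in\mathcal F_s$ we obtain
\[
\max(w_\mu(P),w_{s\nu}(P))\lesssim\min(w_\mu(P),w_{s\nu}(P))+\kappa^2s^{2/p'}E(P).
\]
Together with \eqref{minw} and $w_\nu=s^{-3}w_{s\nu}$, this gives
\begin{equation}\label{class}
\sum_{P\in\mathcal F_s}w_\mu(P)^{1/p}w_\nu(P)^{1/p'}\lesssim\kappa^2s^{-1/p'}\min(\mu(Q),s\nu(Q)).
\end{equation}
Every cube with $\mu(P)\nu(P)>0$ belongs to some $\mathcal F_s$. The sum of the right side over $s=2^j$ consists of two geometric series, and it is $\lesssim\kappa^2\mu(Q)^{1/p}\nu(Q)^{1/p'}$. This is \eqref{Car}.
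\end{proof}

\section{Examples}\label{examples}

First, restricted weak type cannot be improved even to weak type in Theorems \ref{main} and \ref{sep}. Let $p>1$ and $d=n-1$. Let $\mu$ be the unit mass at $0$, and let $d\nu=t^{dp'-1}dt$ on the segment $\{te_n:0<t\le1\}$. These measures are separated by a hyperplane and satisfy \eqref{Ap}. But $t^{-d}\notin L^{p'}(\nu)$, so the functionals $f\mapsto\Ri^\e_\nu f(0)$ are not uniformly bounded on $L^p(\nu)$.

The remaining examples have linear growth in the plane. They are based on the four corners Cantor set, which was used in \cite{CT} to show that David's theorem requires lower regularity.

Let $\gamma$ be the natural probability measure on this set. Let $\gamma_m$ be normalized area on the $4^m$ discs of radius $4^{-m}/8$ concentric with the squares of generation $m$. These discs lie at distance $\gtrsim4^{-m}$ from the Cantor set. Take $t_m=2^{1-m}$, or $t_m=m^{-q/2}$ with $q\ge2$, and put
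\[
\mu=\gamma,\qquad\nu=\sum_{m\ge1}(t_m-t_{m+1})\gamma_m.
\]
Both measures have linear growth, so \eqref{Ap} holds for all $p\ge1$.

A square $P$ of side about $4^{-m}$, $m\ge1$, with $\mu(P)>0$ has $\theta_\nu(P)\lesssim t_m$. Hence, if $P\in\mathcal F_s$,
\[
w_\mu(P)^{1/p}w_\nu(P)^{1/p'}\lesssim s^{-3/p'}\min(1,st_m)^2\min(\mu(P),s\nu(P)).
\]
For squares of side greater than $1$ the same holds with $\min(1,s)/\ell(P)$ in place of $\min(1,st_m)$. Summing generation by generation, we get \eqref{class}, and so (c), for every $p>1$ such that
\begin{equation}\label{ex}
\sum_{m\ge1}\min(1,st_m)^2\lesssim s^{2/p'}\quad\text{for all }s>0.
\end{equation}

Let $t_m=2^{1-m}$. Then \eqref{ex} holds for every $p>1$. So $T^*_\nu:L^p(\nu)\to L^p(\mu)$ is bounded for all $K\in\mathcal K$ and $1<p<\infty$. However, \eqref{Car} fails for $p=1$, since each of the $4^m$ squares $P$ of generation $m$ has $w_\nu(P)>0$ and $w_\mu(P)\approx4^{-m}$. By Theorems \ref{main} and \ref{sep}, no AD-regular set on which $\Ri$ is $L^2$ bounded separates $\mu$ and $\nu$. This pair is therefore not covered by the separation theorems of \cite{CM} and \cite{CT}.

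Finally, let $t_m=m^{-q/2}$ and $p=q'$. Then \eqref{ex} holds, and with it (c). Since $W(\gamma_m)\gtrsim m$, Theorem \ref{dtg}(ii) gives $\|\Ri\gamma_m\|_{L^2(\gamma_m)}\gtrsim\sqrt m$ for large $m$. Comparing $\gamma$ and $\gamma_m$ on each square of generation $m$ shows that $|\Ri\gamma-\Ri\gamma_m|\lesssim1$ on $\spt\gamma_m$. As $q\ge2$, we get for a large $m_0$
\[
\int|\Ri\gamma|^q\,d\nu\gtrsim\sum_{m\ge m_0}m^{-q/2-1}\,m^{q/2}=\infty.
\]
By duality and Fatou's lemma, the operators $\Ri^\e_\nu:L^p(\nu)\to L^p(\mu)$ are not uniformly bounded. Thus (c) does not imply the strong type inequality for any $1<p\le2$. Interchanging $(\mu,p)$ and $(\nu,p')$ gives the same conclusion for $2\le p<\infty$.

\end{document}
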